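\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\Cl}{\mathscr{K}}

\begin{document}

\title{Generic conormal vectors and Mellit's duality conjecture for Schubert varieties}
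\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Mellit on Schubert varieties of type $A$. It states that the conormal bundle of a Schubert cell $Y_x$ in a smooth Schubert variety $X_w$ has an open orbit under the Borel subgroup if and only if the opposite Schubert variety $X^x$ is smooth at $w$. Both conditions turn out to be equivalent to the chordality of a graph together with the acyclicity of a subgraph. The link is an explicit conormal vector, for which the codimension of the orbit is computed by a maximum over forests. We prove one of the two implications for all simply-laced groups, assuming only that $X_w$ is smooth along $Y_x$.
\end{abstract}

\maketitle

\section*{Introduction}
\subsection*{BACKGROUND}
For a Dynkin quiver, the irreducible components of Lusztig's nilpotent variety are closures of conormal bundles of orbits. The components containing an open orbit, called rigid, were singled out by Geiss, Leclerc and Schr\"oer in their work on semicanonical bases (see \cite{GLS}). In type $A$ the components are indexed by multisegments, and so are irreducible representations $\pi$ of $p$-adic general linear groups. Lapid and M\'inguez proved in \cite{LM1} that for a regular multisegment the component is rigid exactly when $\pi\times\pi$ is irreducible. They also found a third equivalent condition of a different nature, namely the smoothness of a certain Schubert variety along a certain cell.

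Thus an open orbit in one variety corresponds to a smooth point of another. Mellit proposed that this is an instance of a duality on the flag variety. Let $B\subset\GL_n(\C)$ be the group of upper triangular matrices and $w_0$ the longest element of the symmetric group $\mathfrak{S}_n$. For $u\in\mathfrak{S}_n$ let $Y_u=BuB/B$ be the Schubert cell and $X_u$ its closure. The conjecture is recorded in \cite[Section 6]{LM2}.

\begin{conj}[Mellit]
Let $x\le w$ in $\mathfrak{S}_n$ and suppose that $X_w$ is smooth. Then the following are equivalent.
\begin{enumerate}
\item The conormal bundle of $Y_x$ in $X_w$ has an open $B$-orbit.
\item The smooth locus of $X_{w_0x}$ contains $Y_{w_0w}$.
\end{enumerate}
\end{conj}

The theorem of \cite{LM1} gives the case in which $w$ avoids the pattern $231$. A general smooth $X_w$ corresponds to a permutation avoiding $3412$ and $4231$ (see \cite{LSa}).

For multisegments much more has been learned recently. Lapid \cite{La} gave a deterministic test for the existence of an open orbit of a solvable group and applied it to multiplicity free multisegments. Lapid and Shusterman \cite{LSh} proved a hereditary theorem for rigid components. The equivalence between rigidity and the irreducibility of $\pi\times\pi$ was extended to the multiplicity free case in \cite{LM3}, and Droschl \cite{Dr} showed that rigidity always implies this irreducibility. To our knowledge, Mellit's conjecture has remained open for general smooth Schubert varieties.

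\subsection*{MAIN RESULT}
We prove the conjecture, together with a combinatorial form of its two conditions. Let $t_{ij}$ be the transposition of $i$ and $j$. Let $\Gamma(x,w)$ be the graph on $\{1,\ldots,n\}$ with an edge $\{i,j\}$ whenever $x<t_{ij}x\le w$. Let $H(x,w)$ be the subgraph given by the edges with $\ell(t_{ij}x)=\ell(x)+1$. We show in Theorem \ref{mainresult} that for smooth $X_w$ both (1) and (2) are equivalent to
\begin{enumerate}
\item[(3)] $H(x,w)$ is a forest and $\Gamma(x,w)$ is chordal.
\end{enumerate}
Two parts of the argument hold in greater generality. The equivalence of (1) and (3) only needs $X_w$ to be smooth at $x$ (Theorem \ref{criterion}). Under the same weaker hypothesis, (1) implies (2) for every simply-laced group (Theorem \ref{orbitsmooth}). We do not know whether (2) implies (1) for smooth $X_w$ in types $D$ and $E$. For $\mathrm{Sp}_4$ both implications fail.

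Our starting point is the way Schumann treats generic points of conormal bundles in \cite{Sch}. There the fiber over a quiver representation $M$ is $\Hom(\tau^{-1}M,M)$, and it is controlled by a poset. The generic value of a corank on this fiber is attained at an explicit combinatorial point, where it is computed by a maximum over antichains. We apply this idea to the infinitesimal action of the stabilizer on a conormal fiber in $X_w$. The fiber is again described by a poset, and a single combinatorial point decides whether an open orbit exists. The corank at this point is computed by a maximum over forests (Proposition \ref{minmax}).

We borrow three further ideas. That an open orbit in a conormal bundle forces multiplicity one in a characteristic cycle goes back to Sato, Kashiwara, Kimura and Oshima \cite{SKKO}. Passing to fixed loci of subtori is the pattern map of Billey and Braden \cite{BiBr}. The relation between coatoms of Bruhat intervals and Kazhdan--Lusztig polynomials was studied by Dyer \cite{Dy}. For a single permutation, which corresponds to $w=w_0$, forests and chordal graphs were related to singularities of Schubert varieties in \cite{BMB} and \cite{OPY}.

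\subsection*{STRUCTURE OF THIS PAPER}
In Section \ref{geometric} we collect the facts on Schubert varieties that we use, and we identify the conormal fiber with the radical of a quotient of an incidence algebra.

Section \ref{combinatorial} treats such quotients for an arbitrary finite poset. We determine when the group of units has an open orbit on the radical. This gives the equivalence of (1) and (3).

In Section \ref{comparison} we bring in condition (2). We first deduce it from (1) by bounding a characteristic cycle. We then deduce (3) from (2) by counting the edges of $H(x,w)$ and of its analogs for subsets of $\{1,\ldots,n\}$.
\bigskip

\paragraph{NOTATION}
All varieties are defined over $\C$. Permutations are written in one-line notation, and $[x,w]$ denotes a Bruhat interval. Graphs are finite and undirected. A \emph{clique} is a set of pairwise adjacent vertices. A graph is \emph{chordal} if it has no induced cycle of length at least four.

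\section{THE GEOMETRIC CONDITIONS}\label{geometric}

\subsection{SCHUBERT VARIETIES}
Let $G$ be a connected reductive group with opposite Borel subgroups $B$, $B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. We write $X=G/B$ and regard $u\in W$ as a point of $X$. We set
$$Y_u=Bu,\qquad X_u=\overline{Y_u},\qquad Y^u=B^-u,\qquad X^u=\overline{Y^u}.$$
Since $X^x=w_0X_{w_0x}$, condition (2) of the conjecture says that $X^x$ is smooth at $w$. The singular locus of $X^x$ is closed and $B^-$-stable. Hence
\begin{equation}\label{eq:open}
\text{if $X^x$ is smooth at $w$, then it is smooth at every $z\in[x,w]$.}
\end{equation}

We use the following properties of the Kazhdan--Lusztig polynomials $P_{u,v}$ and the $R$-polynomials $R_{u,v}$.

\begin{prop}\label{facts} Let $u\le v$ in $W$.
\begin{enumerate}
\item[(a)] \textup{(\cite{KL1})} The polynomial $R_{u,v}$ is monic of degree $\ell(v)-\ell(u)$. We have $R_{u,v}=R_{w_0v,w_0u}$ and
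$$q^{\ell(v)-\ell(u)}P_{u,v}(q^{-1})=\sum_{z\in[u,v]}R_{u,z}(q)P_{z,v}(q).$$
\item[(b)] \textup{(\cite{KL1,KL2,BM})} The polynomial $P_{u,v}$ has non-negative coefficients and constant term $1$. It equals $1$ if and only if $X_v$ is rationally smooth at $u$. In particular it equals $1$ if $X_v$ is smooth at $u$.
\item[(c)] \textup{(\cite{De} in type $A$, \cite{CK} in general)} If $G$ is simply-laced and $X_v$ is rationally smooth at $u$, then $X_v$ is smooth at $u$.
\item[(d)] \textup{(\cite{BB,BK}, see \cite[Chapter 12]{HTT})} Let $\mathcal{M}_v$ be the $\mathcal{D}_X$-module direct image of $\mathcal{O}_{Y_v}$, and let $\mathcal{L}_u$ be the minimal extension of $\mathcal{O}_{Y_u}$. The composition factors of $\mathcal{M}_v$ are the $\mathcal{L}_u$ with $u\le v$, and $\mathcal{L}_u$ occurs $P_{w_0v,w_0u}(1)$ times.
\end{enumerate}
\end{prop}

Suppose that $x\le w$ and that $X_w$ is smooth at $x$. We denote by $\mathcal{C}_{x,w}$ the conormal bundle of $Y_x$ in the smooth locus of $X_w$. It is a homogeneous vector bundle over $Y_x$, and its total space has dimension $\ell(w)$. Thus $B$ has an open orbit on $\mathcal{C}_{x,w}$ if and only if the stabilizer $B_x=B\cap xBx^{-1}$ has an open orbit on the fiber over $x$.

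\subsection{THE CONORMAL FIBER}
In this subsection $G=\GL_n(\C)$, the group $B$ consists of the upper triangular matrices, and $e_{ij}$ are the matrix units. We begin with a definition that makes sense for any poset.

\begin{defi} Let $(\Po,\prec)$ be a finite poset. A set $E$ of pairs $(i,j)$ with $i\prec j$ is called \emph{convex} if
$$i\prec k\prec j\ \text{ and }\ (i,j)\in E\quad\Longrightarrow\quad (i,k)\in E\ \text{ and }\ (k,j)\in E.$$
\end{defi}

The incidence algebra of $\Po$ is spanned by the matrix units $e_{ij}$ with $i\preceq j$. If $E$ is convex, the $e_{ij}$ with $i\prec j$ and $(i,j)\notin E$ span a two-sided ideal. We denote the quotient algebra by $A=A(\Po,E)$. Its radical $\rr$ has the basis $e_{ij}$ with $(i,j)\in E$, and the unit group $A^\times$ acts on $\rr$ by conjugation.

For $x\le w$ in $\mathfrak{S}_n$ let $\Po(x)$ be the set $\{1,\ldots,n\}$ with the partial order
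$$i\prec j\quad\iff\quad i<j\ \text{ and }\ x^{-1}(i)<x^{-1}(j).$$
For $i<j$ we have $x<t_{ij}x$ if and only if $i\prec j$. Moreover $\ell(t_{ij}x)=\ell(x)+1$ if and only if $j$ covers $i$ in $\Po(x)$ (see \cite[Section 2.1]{BjBr}). We set
$$E(x,w)=\{(i,j)\mid i\prec j,\ t_{ij}x\le w\}.$$

\begin{lem}\label{fiber} Suppose that $X_w$ is smooth at $x$. Then $E(x,w)$ is convex. Let $A=A(\Po(x),E(x,w))$. The fiber of $\mathcal{C}_{x,w}$ over $x$ is isomorphic to $\rr$, and $B_x$ acts on it by conjugation through a surjection $B_x\rightarrow A^\times$.
\end{lem}

\begin{proof}
The algebra $\bb\cap\Ad(x)\bb$ is the incidence algebra of $\Po(x)$, and $B_x$ is its unit group. We have $T_xX=\mathfrak{g}/\Ad(x)\bb$, and $T_xY_x$ is the image of $\bb$. Under the trace form the annihilator of $T_xY_x$ is $\nn\cap\Ad(x)\nn$, where $\nn$ is the nilradical of $\bb$. This space is spanned by the $e_{ij}$ with $i\prec j$. The fiber in question is its quotient by the annihilator $J$ of $T_xX_w$.

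By \cite{LSe}, the space $T_xX_w$ is spanned by the classes of the $e_{ab}$ with $x^{-1}(a)>x^{-1}(b)$ and $t_{ab}x\le w$. Hence $J$ is spanned by the $e_{ij}$ with $i\prec j$ and $(i,j)\notin E(x,w)$.

It remains to check convexity. The space $J$ is $B_x$-stable, and $[e_{ik},e_{kj}]=e_{ij}$ for $i\prec k\prec j$. So if $e_{ik}$ or $e_{kj}$ lies in $J$, then $e_{ij}$ lies in $J$.
\end{proof}

\section{THE COMBINATORIAL CONDITION}\label{combinatorial}

In this section $\Po$ is any poset with $n$ elements, $E$ is convex and $A=A(\Po,E)$. We let $\Gamma$ be the graph on $\Po$ with an edge $\{i,j\}$ for each $(i,j)\in E$. We call $(i,j)\in E$ an \emph{arrow} if $j$ covers $i$, and we let $H\subset\Gamma$ be the subgraph given by the arrows. For $(\Po(x),E(x,w))$ these are the graphs $\Gamma(x,w)$ and $H(x,w)$ of the introduction.

\subsection{A COMBINATORIAL POINT}
Let $\rr^\circ\subset\rr$ be the open set of elements in which every arrow has a non-zero coefficient. It contains the point
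$$\xi=\sum_{(i,j)\text{ an arrow}}e_{ij}.$$

\begin{lem}\label{point} If $A^\times$ has an open orbit on $\rr$, then $H$ is a forest and the open orbit is $\rr^\circ$. In particular, there is an open orbit if and only if $H$ is a forest and $[A,\xi]=\rr$.
\end{lem}

\begin{proof}
We have $A^\times=D\ltimes(1+\rr)$, where $D$ is the torus of diagonal elements. By convexity, $\rr^2$ is spanned by the $e_{ij}$ for which $(i,j)\in E$ is not an arrow. The group $1+\rr$ acts trivially on $\rr/\rr^2$, and $t\in D$ scales the arrow $(i,j)$ by $t_i/t_j$.

Suppose that $\mathscr{O}\subset\rr$ is an open orbit. Then $D$ has a dense orbit on $\rr/\rr^2$. So the characters $t_i/t_j$ of the arrows are independent, which means that $H$ is a forest. It follows that every element of $\rr^\circ$ is $D$-conjugate to a point of the affine space $\mathbb{A}=\xi+\rr^2$. In particular $\mathscr{O}\cap\mathbb{A}$ is non-empty and open in $\mathbb{A}$.

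Let $t\in D$ and $u\in 1+\rr$ be such that $tu$ carries some point of $\mathbb{A}$ into $\mathbb{A}$. Then $t_i=t_j$ for all arrows, hence for all $(i,j)\in E$, and so $t$ is central. Therefore $\mathscr{O}\cap\mathbb{A}$ is a single orbit of $1+\rr$. Orbits of unipotent groups on affine varieties are closed, so $\mathscr{O}\cap\mathbb{A}=\mathbb{A}$. Since $\rr^\circ$ is $A^\times$-stable, we get $\mathscr{O}=\rr^\circ$.

The last statement follows because $[A,\xi]$ is the tangent space to the orbit of $\xi$.
\end{proof}

Until the end of the proof of Proposition \ref{minmax} we make the following assumption.

\begin{assumption}\label{forest} The graph $H$ is a forest.
\end{assumption}

A \emph{path} of length $k$ is a sequence $p=(i_0,\ldots,i_k)$ in which each $(i_{r-1},i_r)$ is an arrow. We call it \emph{admissible} if $k=0$ or $(i_0,i_k)\in E$. By convexity, every subpath of an admissible path is admissible. Also by convexity, every saturated chain joining the two members of a pair in $E$ is an admissible path. By Assumption \ref{forest} there is exactly one such chain. Hence the elements $e_p=e_{i_0i_k}$, for $p$ admissible, form a basis of $A$, and the length defines a grading $A=\bigoplus_{k\ge0}A_k$.

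For an admissible path $p$ of length $k+1$, let $p^-$ and $p^+$ be obtained by removing its last and its first vertex, respectively. Let $H_k$ be the graph whose vertices are the admissible paths of length $k$, with an edge $\{p^-,p^+\}$ for each admissible path $p$ of length $k+1$. Thus $H_0=H$. We denote by $c_k$ the number of connected components of $H_k$.

\begin{lem}\label{corank} We have $\dim\rr-\dim[A,\xi]=\sum_{k\ge0}c_k-n$.
\end{lem}

\begin{proof}
The map $a\mapsto[\xi,a]$ sends $A_k$ to $A_{k+1}$. For $a=\sum a_{q}e_{q}\in A_k$ and an admissible path $p$ of length $k+1$, the coefficient of $e_p$ in $[\xi,a]$ is $a_{p^+}-a_{p^-}$. So the kernel on $A_k$ consists of the functions that are constant on the components of $H_k$, and it has dimension $c_k$. Now use $\dim A=n+\dim\rr$.
\end{proof}

\subsection{A MAXIMUM OVER FORESTS}
Let $\Cl$ be the set of maximal cliques of $\Gamma$. For a forest $F$ with vertex set $\Cl$ we define
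$$\wt(F)=\sum_{\{C,C'\}\text{ an edge of }F}|C\cap C'|.$$

\begin{prop}\label{minmax} Under Assumption \ref{forest} we have
$$\dim\rr-\dim[A,\xi]=\sum_{C\in\Cl}|C|-n-\max_F\,\wt(F),$$
where $F$ runs over all forests with vertex set $\Cl$.
\end{prop}

\begin{proof}
A clique of $\Gamma$ is a chain of $\Po$, and it lies on the admissible path joining its two ends. Conversely, the vertices of an admissible path form a clique. So $\Cl$ is the set of maximal admissible paths. Since $H$ is a forest, a non-empty intersection of two of them is a common subpath.

For $k\ge0$ let $K_k$ be the graph whose vertices are the $C\in\Cl$ with $|C|>k$, and in which distinct $C$ and $C'$ are adjacent if $|C\cap C'|>k$. Let $m_k$ be its number of vertices, so that $\sum_km_k=\sum_C|C|$.

We claim that $K_k$ has $c_k$ components. For a vertex $C$ of $K_k$, the subpaths of $C$ of length $k$ lie in one component $\kappa(C)$ of $H_k$. Every component arises in this way. Adjacent vertices of $K_k$ share a subpath of length $k$, so $\kappa$ is constant on the components of $K_k$. Conversely, suppose that $\kappa(C)=\kappa(C')$. Take a walk in $H_k$ from a subpath of $C$ to a subpath of $C'$. Each of its edges is an admissible path of length $k+1$, and we choose an element of $\Cl$ containing it. This gives a sequence from $C$ to $C'$ in which consecutive members share a path of length $k$. So they are equal or adjacent in $K_k$, and the claim follows.

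An edge $\{C,C'\}$ belongs to exactly $|C\cap C'|$ of the graphs $K_k$. A forest contained in $K_k$ has at most $m_k-c_k$ edges. Hence
\begin{equation}\label{eq:bound}
\wt(F)=\sum_{k\ge0}\#\{\text{edges of $F$ in $K_k$}\}\le\sum_{k\ge0}(m_k-c_k)=\sum_{C\in\Cl}|C|-\sum_{k\ge0}c_k.
\end{equation}
We have $K_{k+1}\subset K_k$, and $K_k$ is empty for large $k$. By descending induction we can choose maximal forests $F_k\subset K_k$ with $F_{k+1}\subset F_k$. Then $F=F_0$ gives equality in (\ref{eq:bound}). The proposition now follows from Lemma \ref{corank}.
\end{proof}

We need the following description of chordal graphs.

\begin{thm}[{\cite{Bu,Ga}, see \cite[Section 3]{BP}}]\label{cliquetree} A graph is chordal if and only if there is a forest $F$ on the set of its maximal cliques such that, for each vertex $i$, the maximal cliques containing $i$ induce a connected subgraph of $F$.
\end{thm}

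\begin{thm}\label{criterion} The group $A^\times$ has an open orbit on $\rr$ if and only if $H$ is a forest and $\Gamma$ is chordal.

In particular, let $x\le w$ in $\mathfrak{S}_n$ and suppose that $X_w$ is smooth at $x$. Then $B$ has an open orbit on $\mathcal{C}_{x,w}$ if and only if $H(x,w)$ is a forest and $\Gamma(x,w)$ is chordal.
\end{thm}

\begin{proof}
By Lemma \ref{point} we may assume that $H$ is a forest, and we have to show that $[A,\xi]=\rr$ if and only if $\Gamma$ is chordal.

For $i\in\Po$ let $\Cl_i$ be the set of maximal cliques containing $i$. It is non-empty. For a forest $F$ on $\Cl$ we count $\wt(F)$ vertex by vertex, as in the spanning tree description of clique trees (see \cite{BP}):
$$\wt(F)=\sum_{i\in\Po}\#\{\text{edges of $F$ with both ends in }\Cl_i\}\le\sum_{i\in\Po}(|\Cl_i|-1)=\sum_{C\in\Cl}|C|-n.$$
Equality holds if and only if every $\Cl_i$ induces a connected subgraph of $F$. By Theorem \ref{cliquetree}, some $F$ gives equality if and only if $\Gamma$ is chordal. By Proposition \ref{minmax}, some $F$ gives equality if and only if $[A,\xi]=\rr$.

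The second statement follows from the first and Lemma \ref{fiber}.
\end{proof}

\begin{ex} Let $x=21354$. The poset $\Po(x)$ is given by $1,2\prec3\prec4,5$.
\begin{enumerate}
\item Let $w=w_0$. Then $H(x,w)$ is a star with center $3$, and the maximal cliques are $\{1,3,4\}$, $\{1,3,5\}$, $\{2,3,4\}$ and $\{2,3,5\}$. The maximal weight of a forest is $6$, so the orbit of $\xi$ has codimension $12-5-6=1$. Accordingly, $1,4,2,5$ is an induced cycle of $\Gamma(x,w)$.
\item Let $w=45321$. Now $t_{25}x=51324\not\le w$, so the edge $\{2,5\}$ disappears and only the first three cliques remain. The maximal weight is $4$ and the codimension is $9-5-4=0$.
\end{enumerate}
\end{ex}

\section{COMPARISON}\label{comparison}

We now relate the open orbit to the smoothness of $X^x$ at $w$. The first step works for any reductive group. The second step is specific to type $A$, and it is the only place where we use that $X_w$ is smooth everywhere.

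\subsection{FROM OPEN ORBITS TO SMOOTHNESS}
Let $G$ be any connected reductive group. For $x\le y$ in $W$ let $m_{y,x}\ge0$ be the multiplicity of the conormal bundle of $Y_x\subset X$ in the characteristic cycle of $\mathcal{L}_y$. We have $m_{x,x}=1$.

\begin{thm}\label{orbitsmooth} Let $x\le w$. Suppose that $X_w$ is smooth at $x$ and that $B$ has an open orbit on $\mathcal{C}_{x,w}$. Then
$$P_{w_0w,w_0x}=1\qquad\text{and}\qquad m_{y,x}=0\ \text{ for all }x<y\le w.$$
In particular $X^x$ is rationally smooth at $w$, and it is smooth at $w$ if $G$ is simply-laced.
\end{thm}

\begin{proof}
Let $d=\ell(w)$. The cell $Y_w$ is affine, so its complement in $X_w$ is empty or of pure codimension one. We choose a smooth affine open neighborhood $U$ of $x$ in $X_w$ on which the ideal of $U\setminus Y_w$ is generated by one function $g$. Consider the holonomic $\mathcal{D}_U$-module $\mathcal{M}=\mathcal{O}_U[g^{-1}]$, and let $m$ be the multiplicity of $\mathcal{C}_{x,w}|_{U}$ in its characteristic cycle.

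Near $x$, the module $\mathcal{M}_w$ is the direct image of $\mathcal{M}$ under a closed embedding. This does not change the multiplicity of the conormal bundle of $Y_x$. Characteristic cycles are additive, so Proposition \ref{facts}(d) gives
\begin{equation}\label{eq:mult}
m=\sum_{y\in[x,w]}P_{w_0w,w_0y}(1)\,m_{y,x}.
\end{equation}
We show that $m\le1$.

An element $a\in\bb$ defines a vector field $\theta_a$ on $U$, and we denote its symbol by $\mu_a\in\mathcal{O}(T^*U)$. The ideal $(g)$ is stable under $\theta_a$, because $X_w\setminus Y_w$ is $B$-stable. So $\theta_a(g)=h_ag$ for some $h_a\in\mathcal{O}(U)$. The module $\mathcal{M}$ is finitely generated, hence it is generated by $g^{-N}$ for some $N$. This generator satisfies
$$(\theta_a+Nh_a)\,g^{-N}=0\qquad\text{for all }a\in\bb.$$
Filter $\mathcal{M}$ by the order of the operators applied to $g^{-N}$. The associated graded module is then a quotient of the coordinate ring of the closed subscheme $\Lambda\subset T^*U$ defined by the $\mu_a$.

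Let $z$ be a point of the open orbit which lies over $x$. Up to sign, the Hamiltonian vector field of $\mu_a$ is the infinitesimal action of $a$ on the cotangent bundle. Therefore the differentials of the $\mu_a$ at $z$ span a space of dimension $\dim Bz=d$, and the Zariski tangent space of $\Lambda$ at $z$ has dimension $2d-d=d$. On the other hand $\Lambda$ contains $\mathcal{C}_{x,w}|_U$, which has dimension $d$ and passes through $z$. So $\Lambda$ is smooth at $z$ and coincides with $\mathcal{C}_{x,w}$ near $z$. In particular $\Lambda$ is reduced at the generic point of $\mathcal{C}_{x,w}|_U$, and $m\le1$.

By Proposition \ref{facts}(b) every coefficient $P_{w_0w,w_0y}(1)$ in (\ref{eq:mult}) is a positive integer. Since $m_{x,x}=1$, we get $P_{w_0w,w_0x}(1)=1$ and $m_{y,x}=0$ for $x<y\le w$. The remaining claims follow from Proposition \ref{facts}(b) and (c).
\end{proof}

\begin{rem} Mellit's statement fails in both directions for $G=\mathrm{Sp}_4$ and $w=w_0$. Let $\alpha$ be the long and $\beta$ the short simple root.

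For $x=s_\beta$ the conormal fiber is an abelian Lie algebra with weights $\alpha$, $\alpha+\beta$, $\alpha+2\beta$. The group $B_x$ acts on it through a two-dimensional torus, so there is no open orbit. But $X^x$ is the preimage of a plane in $\mathbb{P}^3$, and it is smooth.

For $x=s_\alpha$ the fiber is a Heisenberg algebra with weights $\beta$, $\alpha+\beta$, $\alpha+2\beta$, and the orbit of $e_\beta+e_{\alpha+\beta}$ is open. But $X^x$ is the preimage of a quadric cone in the Lagrangian Grassmannian, and it is singular at $w_0$.
\end{rem}

\subsection{FROM SMOOTHNESS TO OPEN ORBITS}
From now on $G=\GL_n(\C)$. We call a pair $x\le w$ in $\mathfrak{S}_n$ \emph{good} if $X_w$ is smooth and $X^x$ is smooth at $w$. We first bound the number of arrows of a good pair. We then show that the bound passes to all subsets of $\{1,\ldots,n\}$.

\begin{lem}\label{atoms} If $x\le w$ is good, then $H(x,w)$ has at most $n-1$ edges.
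\end{lem}

\begin{proof}
We may assume that $l=\ell(w)-\ell(x)\ge1$. Let $a$ be the number of $z\in[x,w]$ with $\ell(z)=\ell(x)+1$, and let $c$ be the number of those with $\ell(z)=\ell(w)-1$. Then $a$ is the number of edges of $H(x,w)$.

By (\ref{eq:open}) and Proposition \ref{facts}(b) we have $P_{z,w}=1$ and $P_{w_0z,w_0x}=1$ for all $z\in[x,w]$. We apply Proposition \ref{facts}(a) to the pairs $(x,w)$ and $(w_0w,w_0x)$ and obtain
$$\sum_{z\in[x,w]}R_{x,z}(q)=q^l=\sum_{z\in[x,w]}R_{z,w}(q).$$
Let $r$ be the coefficient of $q^{l-1}$ in $R_{x,w}$. The coefficient of $q^{l-1}$ is $r+c$ in the left sum and $r+a$ in the right sum. Hence $a=c$.

The Betti number $b_{2k}(X_w)$ is the number of $z\le w$ with $\ell(z)=k$. Since $X_w$ is smooth and projective, Poincar\'e duality gives
$$c\le b_{2\ell(w)-2}(X_w)=b_2(X_w)\le n-1.\qedhere$$
\end{proof}

\begin{lem}\label{restrict} Let $x\le w$ be good and let $S\subset\{1,\ldots,n\}$ have $s\ge1$ elements. Then there is a good pair $x'\le w'$ in $\mathfrak{S}_s$ such that $(\Po(x'),E(x',w'))$ is isomorphic to the restriction of $(\Po(x),E(x,w))$ to $S$.
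\end{lem}

\begin{proof}
Let $T_S\subset T$ be the subtorus defined by $t_i=t_j$ for $i,j\in S$. Let $L\subset G$ be the general linear group of the span of the basis vectors indexed by $S$, acting trivially on the other basis vectors. We identify $L$ with $\GL_s(\C)$ by listing $S$ in increasing order. Then $B\cap L$ and $B^-\cap L$ are the standard opposite Borel subgroups.

The stabilizer of $x$ in $L$ is a Borel subgroup, so the orbit $X'=Lx$ is the flag variety of $L$. It is pointwise fixed by $T_S$, and $T_xX'$ is the space of all $T_S$-invariants in $T_xX$. Fixed loci of tori in smooth varieties are smooth, so $X'$ is a connected component of $X^{T_S}$. The point $x\in X'$ corresponds to the permutation $x'\in\mathfrak{S}_s$ which records the order in which the elements of $S$ occur in $x(1),\ldots,x(n)$. Hence $\Po(x')$ is the restriction of $\Po(x)$ to $S$.

The Schubert cells of $X'$ are the orbits $(B\cap L)z$, where $z$ runs over the $T$-fixed points of $X'$. Each is contained in the corresponding cell $Y_z$, so $Y_z\cap X'=(B\cap L)z$. In the same way $Y^z\cap X'=(B^-\cap L)z$.

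The set $X_w\cap X'$ is open and closed in $X_w^{T_S}$, so it is smooth. It is also closed in $X'$ and stable under $B\cap L$. So it is a union of Schubert varieties of $X'$, and in particular it is connected. Hence it is a single smooth Schubert variety $X'_{w'}$. Since it contains $x$, we have $x'\le w'$. For $i,j\in S$ the point $t_{ij}x$ lies in $X'$, so it lies in $X_w$ if and only if it lies in $X'_{w'}$. Hence $E(x',w')$ is the restriction of $E(x,w)$ to $S$.

It remains to show that the opposite Schubert variety $Z=\overline{(B^-\cap L)x}$ of $X'$ is smooth at the point $z\in\mathfrak{S}_n$ which corresponds to $w'$. We have $z\in X_w$ and $z\in Z\subset X^x$, so $z\in[x,w]$. By (\ref{eq:open}) the variety $X^x$ is smooth at $z$. Therefore its $T_S$-fixed locus, and with it $X^x\cap X'$, is smooth at $z$. Finally, $(B^-\cap L)x=Y^x\cap X'$ is open in $X^x\cap X'$. So $Z$ is an irreducible component of $X^x\cap X'$ passing through $z$, and it is smooth there.
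\end{proof}

\begin{prop}\label{smoothchordal} If $x\le w$ is good, then $H(x,w)$ is a forest and $\Gamma(x,w)$ is chordal.
\end{prop}

\begin{proof}
Suppose not. Then there is a cycle in $H(x,w)$, or an induced cycle of length at least four in $\Gamma(x,w)$. Let $S$ be its set of vertices. We claim that each of its $|S|$ edges is a cover relation of the restriction of $\Po(x)$ to $S$.

In the first case these edges are already cover relations of $\Po(x)$. In the second case, let $(i,j)\in E(x,w)$ be an edge of the cycle and suppose that $i\prec k\prec j$ with $k\in S$. By convexity $\{i,k,j\}$ is a triangle of $\Gamma(x,w)$. This is impossible in an induced cycle of length at least four, which proves the claim.

Let $x'\le w'$ be the good pair attached to $S$ by Lemma \ref{restrict}. By the claim, $H(x',w')$ has at least $|S|$ edges. This contradicts Lemma \ref{atoms}.
\end{proof}

\begin{rem} It is not enough to assume here that $X_w$ is smooth at $x$. Take $x=1324$ and $w=4231$. The singular locus of $X_{4231}$ is $X_{2143}$, and $1324\not\le2143$. As $w_0x=4231$ and $w_0w=1324$, we see that $X_w$ is smooth at $x$ and that $X^x$ is smooth at $w$. But $H(x,w)$ is the cycle $1,2,4,3$, so there is no open orbit.
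\end{rem}

We can now put the three implications together.

\begin{thm}\label{mainresult} Let $x\le w$ in $\mathfrak{S}_n$ and suppose that $X_w$ is smooth. Then the following are equivalent.
\begin{enumerate}
\item The conormal bundle of $Y_x$ in $X_w$ has an open $B$-orbit.
\item The smooth locus of $X_{w_0x}$ contains $Y_{w_0w}$.
\item The graph $H(x,w)$ is a forest and the graph $\Gamma(x,w)$ is chordal.
\end{enumerate}
If they hold, the open orbit meets the fiber over $x$ in the set $\rr^\circ$.
\end{thm}

\begin{proof}
Theorem \ref{orbitsmooth} shows that (1) implies (2), Proposition \ref{smoothchordal} that (2) implies (3), and Theorem \ref{criterion} that (3) implies (1). The last statement follows from Lemmas \ref{fiber} and \ref{point}.
\end{proof}

\begin{cor} Let $x\le w$ in $\mathfrak{S}_n$ and suppose that $X_w$ is smooth. The Richardson variety $X_w\cap X^x$ is smooth if and only if $H(x,w)$ is a forest and $\Gamma(x,w)$ is chordal. In this case the conormal bundle of $Y_x$ does not occur in the characteristic cycle of $\mathcal{L}_y$ for any $x<y\le w$.
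\end{cor}

\begin{proof}
By \cite{BC,KWY} the singular locus of $X_w\cap X^x$ is $(\Sing X_w\cap X^x)\cup(X_w\cap\Sing X^x)$. Here it equals $X_w\cap\Sing X^x$. This set is closed and $T$-stable, so it is empty if and only if it contains no $z\in[x,w]$. By (\ref{eq:open}) this means that $X^x$ is smooth at $w$. Now apply Theorems \ref{mainresult} and \ref{orbitsmooth}.
\end{proof}

\end{document}
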